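\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weights of equivariant CR embeddings]{Closed Reeb orbits and the weights of equivariant embeddings of CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a transversal CR action of $S^1$ or $\R$ on a compact strongly pseudoconvex CR manifold $X$. We determine all tuples of sufficiently large weights for which $X$ has an equivariant CR embedding into $\C^N$. The criterion is numerical and involves only the periods and the linearized return maps of the closed orbits. It determines the optimal dimension $N$ for large weights and applies to all compact Sasakian manifolds, quasi-regular or not. For circle actions we give an explicit bound above which the criterion holds.
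\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ denotes a compact connected strongly pseudoconvex CR manifold of dimension $2n-1$, $n\geq2$. Such a manifold embeds into some $\C^N$ if $n\geq 3$, by Boutet de Monvel \cite{BdM75}, and also if $n=2$ and $X$ carries a transversal CR circle action, by Lempert \cite{Le92}. In the presence of an action one wants the embedding to respect it. Herrmann, Hsiao and Li \cite[Theorem 1.2]{HHL17} used Szeg\H{o} kernel asymptotics to prove that, for a transversal CR $S^1$-action and any $m_0$, there exist \emph{some} $N$ and \emph{some} weights $m_1,\ldots,m_N>m_0$ for which $X$ embeds equivariantly into $\C^N$.

The same authors later obtained equivariant embeddings for transversal CR $\R$-actions, that is, for Reeb flows of Sasakian manifolds \cite[Theorem 1.7]{HHL22}. Earlier results for Sasakian manifolds are due to Ornea--Verbitsky \cite{OV07a} and van Coevering \cite{vC11}, and larger groups are treated by Fritsch--Heinzner \cite{FH20}. For circle actions the algebraic counterpart is the weighted Kodaira embedding of Ross--Thomas \cite[Proposition 2.11]{RT11} and Abramovich--Hassett \cite{AH11}. More recently, Herrmann--Hsiao--Marinescu--Shen \cite{HHMS} and Herrmann--Hsiao--Lamel \cite{HHLa} constructed embeddings into small perturbations of spheres from spectral spaces of growing dimension. All of these are existence theorems. To our knowledge, neither the set of possible weights nor the least possible $N$ has been determined. We solve both problems in the regime of \cite{HHL17}, that of large weights, and we do so for $\R$-actions as well.

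Two actions on the sphere $S^3=\{|z|^2+|w|^2=1\}$ show what kind of answer to expect.

Example I: For the action $(e^{it}z,e^{it}w)$ the inclusion has weights $(1,1)$. We will see that large weights require three coordinates. Three large integers occur as the weights of an embedding if and only if they are pairwise coprime.

Example II: For the action $(e^{it}z,e^{i\sqrt2t}w)$ the map
\[(z,w)\mapsto(z^m,\ z^{m+1},\ z^mw,\ w^m,\ w^{m+1},\ zw^m)\]
is an equivariant embedding with large weights. It uses three coordinates for each of the two closed orbits. We will see that six coordinates are necessary.

From now on $\eta_t$, $t\in\R$, is a transversal CR action on $X$ with generator $T$. A circle action is the case $\eta_{2\pi}=\mathrm{id}$. A CR map $\Phi:X\to\C^N$ is \emph{equivariant with weights} $\lambda_1,\ldots,\lambda_N>0$ if
\[\Phi(\eta_tx)=(e^{i\lambda_1t}\Phi_1(x),\ldots,e^{i\lambda_Nt}\Phi_N(x)),\qquad x\in X,\ t\in\R .\]
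For real $k>0$ let $X_k$ be the set of points of minimal period $2\pi/k$. We call $k$ a \emph{frequency} if $X_k\neq\emptyset$. There are finitely many frequencies, and for a circle action they are the orders of the isotropy groups. For $x\in X_k$ and $a\in\R/k\Z$, let $r_a(x)$ be the multiplicity of $e^{2\pi ia/k}$ as an eigenvalue of the return map $d\eta_{2\pi/k}$ on $T^{1,0}_xX\oplus\C T(x)$. Put $d(x)=r_0(x)-1$. Then $\sum_ar_a(x)=n$, and $X_k$ has dimension $2d(x)+1$ at $x$. Given a tuple of weights, put
\[N_a(k)=\#\{j:\ \lambda_j\equiv a \bmod k\}.\]

\begin{definition}\label{d:adm}
The tuple $(\lambda_1,\ldots,\lambda_N)$ is admissible if for every frequency $k$ and every $x\in X_k$:
\begin{enumerate}
\item[(A)] $N_a(k)\geq r_a(x)+d(x)$ for every $a$ with $r_a(x)>0$;
\item[(B)] $\#\{j:\lambda_j\in k\Z\setminus pk\Z\}\geq d(x)+1$ for every prime $p$.
\end{enumerate}
\end{definition}

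Our main result is the following.

\begin{theorem}\label{t:main}
Let $X$ be a compact connected strongly pseudoconvex CR manifold with a transversal CR action of $S^1$ or $\R$. There is a constant $\lambda_*$ such that, for all $N$ and all $\lambda_1,\ldots,\lambda_N>\lambda_*$, the following are equivalent:
\begin{enumerate}
\item there is an equivariant CR embedding $X\to\C^N$ with weights $\lambda_1,\ldots,\lambda_N$;
\item the tuple $(\lambda_1,\ldots,\lambda_N)$ is admissible;
\item almost every equivariant CR map with these weights is an embedding.
\end{enumerate}
\end{theorem}

The maps in (3) form a finite dimensional vector space, and ``almost every'' refers to Lebesgue measure. Admissible tuples with arbitrarily large weights always exist: take $2n-1$ large weights in each class occurring in (A), and $2n-1$ copies of each of two consecutive large multiples of every frequency. So Theorem \ref{t:main} contains \cite[Theorem 1.2]{HHL17} and \cite[Theorem 1.7]{HHL22}.

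In Sasakian geometry one often wants to embed the whole K\"ahler cone $Y=X\times\R$. For an effective circle action this amounts to embedding the orbifold $X/S^1$ into a weighted projective space. Only one inequality changes.

\begin{theorem}\label{t:cone}
Let $\lambda_1,\ldots,\lambda_N>\lambda_*$. The cone $Y$ has an equivariant holomorphic embedding into $\C^N\setminus\{0\}$ with these weights if and only if they are admissible and $N_0(k)\geq2d(x)+2$ for every frequency $k$ and every $x\in X_k$.
\end{theorem}

For an effective circle action, $X$ is the unit circle bundle in the dual of a positive orbifold line bundle $L$ over $M=X/S^1$. Let $P$ be the least common multiple of the isotropy orders, and put
\[\kappa=\inf\{t\geq0:\ t\,c_1(L)-c_1(K_M)\text{ contains an orbifold K\"ahler form}\}.\]
Thus $\kappa$ is controlled by a lower bound for the transverse Ricci curvature.

\begin{theorem}\label{t:eff}
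For an effective circle action, Theorems \ref{t:main} and \ref{t:cone} hold with
\[\lambda_*=8n\kappa+4n^3P.\]
\end{theorem}

Let $N_{\min}(X)$ be the least $N$ such that, for every $m_0$, there is an equivariant CR embedding $X\to\C^N$ with all weights bigger than $m_0$. This is the optimal dimension in the theorem of \cite{HHL17}. By Theorem \ref{t:main} it is the least length of admissible tuples with arbitrarily large minimum. Here are some values.

\begin{corollary}\label{c:dim}
\begin{enumerate}
\item For a free circle action, $N_{\min}(X)=2n-1$.
\item If there are exactly $b<\infty$ closed orbits and their periods are pairwise incommensurable, then $N_{\min}(X)=(n+1)b$.
\item Suppose that $n=2$ and that an effective circle action has $s\geq1$ exceptional orbits, of pairwise coprime orders. Then
\[N_{\min}(X)=\min\Big\{N\geq4:\ \binom{N}{\lfloor N/2\rfloor}\geq s\Big\}.\]
\end{enumerate}
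\end{corollary}

Brieskorn homology spheres realize every $s\geq3$ in (3), so $N_{\min}(X)$ has no bound in terms of $n$ alone. We also obtain the optimal number of consecutive Fourier components.

\begin{corollary}\label{c:window}
Let $l$ be the largest isotropy order of an effective circle action, and let $q\geq0$ be an integer. If $q\geq2l-1$, then for every integer $m>8n\kappa+4n^3P$ there is an equivariant CR embedding with all weights in $[m,m+q]$. If $q<2l-1$, then for infinitely many $m$ there is none.
\end{corollary}

The restriction to large weights cannot be removed. For small weights the answer is not determined by the flow, and $\lambda_*$ must grow linearly in $\kappa$ (Remark \ref{r:sharp}). We do not claim that the dependence on $n$ and $P$ in Theorem \ref{t:eff} is optimal, and for irregular flows our $\lambda_*$ is not explicit.

The remainder of this section sketches the argument and fixes notation. Section \ref{s:fun} constructs the CR functions that we need. The results above are proved in Section \ref{s:emb}.

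\subsection{The idea of the proof of Theorem \ref{t:main}}

We start from the known fact that the cone $Y$, with its vertex added, is an affine variety on which an algebraic torus $G$ acts. Along a closed orbit, functions of large weight have all the low order jets that the return map allows. Conditions (A) and (B) say that a generic map has no critical point on a closed orbit and is injective on each closed orbit. Points of $X$ on different closed orbits are then separated without any further condition. Conversely, if (A) or (B) fails, we construct one map with a transverse defect. By algebraicity a dense set of maps has such a defect. Since embeddings form an open set, there are none.

For an irregular flow most orbits are not closed, and Definition \ref{d:adm} says nothing about them. Critical points are easy to exclude, because they degenerate under $G$ to critical points on closed orbits. Double points are the main difficulty, since the extended map on $Y$ may really have double points over closed orbits. We show that any other double point degenerates in two different directions. These directions use disjoint sets of coordinates, and together they impose too many equations.

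Several ingredients are classical. The dimension counts follow Whitney's general position method; see \cite{Wa69} for smooth group actions. For free actions, lower bounds of this kind are familiar from the ramification and double point formulas \cite[\S9.3]{Fu98}. Passing to limits under one-parameter subgroups is a standard tool for torus actions \cite{BB73}. Conditions (A) and (B) are similar in spirit to the quasi-smoothness criteria of \cite{IF00}.

\subsection{Set up and terminology}

The action is \emph{CR} if each $d\eta_t$ preserves $T^{1,0}X$, and \emph{transversal} if $\C TX=\C T\oplus T^{1,0}X\oplus T^{0,1}X$. As in \cite{HHL17}, the sign of $T$ is the one for which the associated Levi form is positive. The Fourier components of the space of CR functions are
\[H^0_{b,\lambda}(X)=\{u\in C^\infty(X):\ \overline\partial_bu=0,\ Tu=i\lambda u\},\qquad\lambda\in\R.\]
Give $Y=X\times\R$, with coordinate $s$ on $\R$, the complex structure $T^{1,0}X\oplus\C E$, where $E=\frac12(\partial_s-iT)$. We identify $X$ with $X\times\{0\}$, and we write $T_xY$ for the holomorphic tangent space. The flow $\eta_t$ and the translations in $s$ act holomorphically on $Y$. The map $u\mapsto e^{\lambda s}u$ identifies $H^0_{b,\lambda}(X)$ with
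\[R_\lambda=\{f\in\mathcal O(Y):\ Ef=\lambda f\}.\]
Elements of $R_\lambda$ are called \emph{homogeneous of weight} $\lambda$. Thus the equivariant CR maps with weights $\lambda_1,\ldots,\lambda_N$ are the restrictions to $X$ of the holomorphic maps
\[F=(f_1,\ldots,f_N)\in\cE:=R_{\lambda_1}\oplus\cdots\oplus R_{\lambda_N}.\]

\subsection{The cone and its periodic points}

We rely on the following known structure theorem; see \cite{OV07b}, \cite[\S3]{vC11} and \cite[\S2]{CS18}.

\begin{theorem}\label{t:alg}
The algebra $R=\bigoplus_\lambda R_\lambda$ is generated by finitely many homogeneous elements $z_1,\ldots,z_K$ of weights $w_1,\ldots,w_K>0$. The map $(z_1,\ldots,z_K)$ identifies $Y$ biholomorphically with $\hat Y\setminus\{0\}$, where $\hat Y=\operatorname{Spec}R\subset\C^K$.
\end{theorem}

For a circle action $R_m=H^0(M,L^m)$, and this is a form of the orbifold Kodaira theorem \cite{RT11}. The general case follows by choosing a quasi-regular Reeb field in the torus generated by the flow, and decomposing its Fourier components under that torus.

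Let $\Lambda\subset\R$ be the group generated by the $w_i$. The algebraic torus $G=\operatorname{Hom}(\Lambda,\C^*)$ acts diagonally on $\C^K$ and preserves $\hat Y$, with $f(gx)=g(\lambda)f(x)$ for $f\in R_\lambda$, $\lambda\in\Lambda$. If $\lambda\notin\Lambda$, then $R_\lambda=0$. The group $G$ contains the $\eta_t$ and the translations in $s$. For $F\in\cE$, the rank of any subfamily of $df_1,\ldots,df_N$ is constant along $G$-orbits, and $F(x)=F(y)$ implies $F(gx)=F(gy)$.

Put $Y_k=X_k\times\R$ and call its points \emph{periodic of frequency} $k$. A point $x\in Y$ lies in $Y_k$ exactly when the $w_i$ with $z_i(x)\neq0$ generate the group $k\Z$. In particular there are finitely many frequencies. For $x\in Y_k$ we have the following facts.

\begin{enumerate}
\item[(P1)] If $f\in R_\lambda$ and $f(x)\neq0$, then $\lambda\in k\Z$.
\item[(P2)] The point $gx$ depends only on $g(k)\in\C^*$. The orbit $Gx$ is the cone over a closed orbit of the flow, its tangent line is $\C E$, and its closure in $\C^K$ is $Gx\cup\{0\}$.
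\item[(P3)] We have $T_xY=\bigoplus_{a\in\R/k\Z}T_a(x)$, where $T_a(x)$ is the $e^{2\pi ia/k}$-eigenspace of $d\eta_{2\pi/k}$, of dimension $r_a(x)$. For $f\in R_\lambda$, the form $df_x$ vanishes on $T_a(x)$ unless $\lambda\equiv a\bmod k$. In particular, if $T_a(x)\neq0$ then $a\equiv w_i \bmod k$ for some $i$.
\end{enumerate}

The map $\eta_{2\pi/k}$ is a unitary diagonal matrix. Its fixed set in $Y$ is therefore a smooth variety with tangent bundle $T_0$, and $Y_k$ is Zariski open in it. We call the connected components $Z$ of the sets $Y_k$ \emph{strata}. There are finitely many. On each of them $r_a$ and $d$ are constant, the $T_a$ are algebraic vector bundles, and $\dim_\C Z=d+1$.

\section{CR functions of large weight}\label{s:fun}

\subsection{Some standard tools}

\begin{lemma}\label{l:gen}
Let $W$ be a manifold and $J\subset\{1,\ldots,N\}$. For $j\in J$ let $e_j:R_{\lambda_j}\times W\to\C$ be smooth, and complex linear in the first variable. For $F\in\cE$ put $e_F=(e_j(f_j,\cdot))_{j\in J}:W\to\C^J$.
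\begin{enumerate}
\item Suppose that the functional $e_j(\cdot,\xi)$ is nonzero for all $j\in J$ and $\xi\in W$. Then for almost every $F$, the set $e_F^{-1}(0)$ is empty or a submanifold of real codimension $2|J|$.
\item Suppose that $W$ is a smooth algebraic variety and that the $e_j$ are regular. If some $e_{F_0}$ is a submersion at one of its zeros, then the set of $F$ for which $e_F$ has a zero is dense in $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the map $(F,\xi)\mapsto e_F(\xi)$ is a submersion, because the $f_j$ vary independently. Apply Sard's theorem to the projection of its zero set to $\cE$. In (2), the set in question contains a Euclidean neighborhood of $F_0$ by the implicit function theorem. It is constructible by Chevalley's theorem, so it contains a nonempty Zariski open set.
\end{proof}

The flow has no fixed point in $Y$. So a nonempty flow-invariant submanifold of $Y$ or $Y\times Y$ has positive dimension. We often combine this with (1).

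\subsection{Interpolation along closed orbits}

\begin{lemma}\label{l:int}
There is a constant $c$, at least as large as every frequency, such that the following hold for every frequency $k$ and every $x\in Y_k$.
\begin{enumerate}
\item For every $\mu\in k\Z$ with $\mu>c$ there is $h\in R_\mu$ with $h(x)=1$.
\item There are homogeneous functions $u_1,\ldots,u_{n-1}$ of weights at most $c$ which vanish at $x$ and have independent differentials at $x$.
\item For every periodic $y\notin Gx$ there is a homogeneous function $\varphi$ of weight at most $c$ with $\varphi(x)=1$ and $\varphi(y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\{i:z_i(x)\neq0\}$ the support of $x$. The weights indexed by the support are positive and generate the group $k\Z$. The semigroup they generate thus contains all large multiples of $k$. There are finitely many supports, so (1) holds for large $c$, with $h$ a multiple of a monomial.

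The ideal of $Gx\cup\{0\}$ in the polynomial ring of $\C^K$ has finitely many homogeneous generators. Two points with the same support differ by an invertible diagonal matrix, which commutes with $G$ and preserves the weights of polynomials. Hence the weights of the generators can be bounded independently of the periodic point $x$. The differentials of the generators cut out the line $\C E$ at $x$, which gives (2). In (3) we have $x\notin Gy\cup\{0\}$, so some generator of the ideal of $Gy\cup\{0\}$ is nonzero at $x$.
\end{proof}

We fix such a $c$. The $du_i$ in (2) form a basis of the annihilator of $E$ in $T_x^*Y$. By (P3), exactly $d=d(x)$ of the $u_i$ have weight in $k\Z$. We always number these $u_1,\ldots,u_d$. Their differentials are independent on $T_0(x)$.

\begin{lemma}\label{l:jets}
Let $x\in Y_k$ and $\lambda>2c$.
\begin{enumerate}
\item If $\lambda\equiv a\bmod k$, then $f\mapsto df_x|_{T_a(x)}$ maps $R_\lambda$ onto $T_a(x)^*$.
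\item If $\lambda\in k\Z$ and $y\notin Gx$ is periodic, there is $f\in R_\lambda$ with $f(x)=1$ and $f(y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $0\neq v\in T_a(x)$. It suffices to find $f\in R_\lambda$ with $df(v)\neq0$. If $du_i(v)\neq0$ for some $i$, then the weight of $u_i$ is congruent to $a$. Take $f=hu_i$, with $h$ of the complementary weight from Lemma \ref{l:int}(1). Otherwise $v$ is a multiple of $E$ and $a=0$. Then take $f=h$, for which $dh_x(E)=\lambda$. For (2), the weight of $\varphi$ lies in $k\Z$ by (P1), and we take $f=h\varphi$.
\end{proof}

\subsection{Effective interpolation for circle actions}

In this subsection the action is an effective circle action. Let $V$ be the normal projective variety underlying $M$, and let $\Delta$ be the branch divisor with its usual coefficients $1-1/k$. The pair $(V,\Delta)$ is Kawamata log terminal (klt), and $K_M$ corresponds to $K_V+\Delta$. The bundle $L^P$ descends to an ample line bundle $H$ on $V$. Let $\mathcal L_m$ be the sheaf on $V$ of sections of $L^m$, so that $R_m=H^0(V,\mathcal L_m)$. We use two published results.

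The first is the Kodaira--Baily vanishing theorem \cite{Ba57}, \cite[Chapter 4]{BG08}: the higher cohomology of $K_M$ tensored with a positive orbifold line bundle vanishes. It gives
\begin{equation}\label{e:van}
H^i(V,\mathcal L_m)=0\qquad\text{for } i>0,\ m>\kappa.
\end{equation}
The second is the following case of Koll\'ar's version of the Angehrn--Siu theorem.

\begin{theorem}[{\cite[Theorem 5.8]{Ko97}}]\label{t:AS}
Let $(V,\Delta)$ be a projective klt pair of dimension $e$. Let $D$ be an ample $\Q$-Cartier $\Q$-divisor with $D^{\dim V'}\cdot V'>\binom{e+1}2^{\dim V'}$ for all irreducible subvarieties $V'$ of positive dimension. Then every line bundle numerically equivalent to $K_V+\Delta+D$ is globally generated.
\end{theorem}

\begin{proposition}\label{p:eff}
Lemma \ref{l:int} holds with a constant $c\leq2n\kappa+n^3P$.
\end{proposition}

\begin{proof}
Let $t$ be the least integer bigger than $\kappa/P+\binom n2$, and put $b=tP$. The class $D=tH-(K_V+\Delta)$ is the sum of $(t-\kappa/P)H$ and the nef class $\kappa L-K_M$. Since $H$ is an ample line bundle, Theorem \ref{t:AS} applies with $e=n-1$. So the sections in $R_b=H^0(V,H^t)$ have no common zero, and they define a finite morphism on $V$.

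Let $x,y\in Y$ have images $[x],[y]\in V$, possibly equal. Consider the span of the products $\sigma\sigma'$ with $\sigma,\sigma'\in R_b$ and $\sigma(x)=\sigma'(y)=0$. Its base locus in $V$ is the union of two fibers of the finite morphism. Hence $n-1$ general members $\sigma_1,\ldots,\sigma_{n-1}\in R_{2b}$ have finitely many common zeros in $V$. Their Koszul complex is thus a resolution in every orbifold chart. Taking invariants under a finite group is exact, so we get an exact sequence
\[0\to\mathcal L_{m-2b(n-1)}\to\cdots\to\mathcal L_{m-2b}^{\oplus(n-1)}\to\mathcal L_m\to\mathcal Q\to0,\]
in which $\mathcal Q$ has finite support. Put $c'=\kappa+2b(n-1)$. By \eqref{e:van}, the map $R_m\to H^0(V,\mathcal Q)$ is onto for $m>c'$.

Let $m>c'$. If $[x]\neq[y]$, the $\sigma_i$ vanish at both points. So the values of any local sections of $L^m$ at $[x]$ and $[y]$ are attained by one element of $R_m$. If $[x]=[y]$, the $\sigma_i$ vanish to second order in the chart at $[x]$. So the $1$-jet of any local section is attained.

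For $x\in Y_k$ the chart is a slice through $x$, with linear coordinates that are eigenfunctions of $\eta_{2\pi/k}$. Local sections of $L^m$ are the functions on the slice with eigenvalue $e^{2\pi im/k}$. The constant $1$ is such a section whenever $k\mid m$, and each coordinate is one for some $m\in(c',c'+k]$. Therefore all parts of Lemma \ref{l:int} hold with $c=c'+P$. Finally $b\leq\kappa+(\binom n2+1)P$, so
\[c\leq(2n-1)\kappa+\big(1+(n-1)(n^2-n+2)\big)P\leq2n\kappa+n^3P.\qedhere\]
\end{proof}

\subsection{Degeneration to closed orbits}

We return to a general flow. A \emph{direction} is one of the finitely many subgroups $\rho=\Lambda\cap\Q w_i$. Distinct directions meet only in $0$. Let $I\subset\{1,\ldots,K\}$ be nonempty. A direction $\rho$ is \emph{extremal} for $I$ if it contains some $w_i$ with $i\in I$, and there is a homomorphism $\ell:\Lambda\to\Z$ with
\begin{equation}\label{e:ell}
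\ell|_\rho=0,\qquad\ell(w_i)\geq1\quad\text{for all }i\in I\text{ with }w_i\notin\rho.
\end{equation}
We fix one such $\ell=\ell_{I,\rho}$ for each of these finitely many pairs $(I,\rho)$.

\begin{lemma}\label{l:deg}
Let $x,y\in Y$, and let $I$ be the union of their supports.
\begin{enumerate}
\item The set $I$ has an extremal direction. It has at least two if $x$ or $y$ is not periodic.
\item Let $\rho$ be extremal for $I$, and define $g_\tau\in G$ by $g_\tau(\alpha)=\tau^{\ell_{I,\rho}(\alpha)}$ for $\tau\in\C^*$. As $\tau\to0$, the points $g_\tau x$ and $g_\tau y$ have limits $x_0,y_0\in\hat Y$, not both $0$. Each limit is $0$ or periodic with frequency in $\rho$. If $f$ is homogeneous of weight in $\rho$, then $f(x_0)=f(x)$ and $f(y_0)=f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $w_i$, $i\in I$, generate a rational polyhedral cone in $\Lambda\otimes_\Z\R$. It contains no line, because the linear form extending the inclusion $\Lambda\subset\R$ is positive on the generators. Each edge of this cone is cut out by an integral supporting functional, and so gives an extremal direction. If there is only one edge, all $w_i$ with $i\in I$ are commensurable, and $x,y$ are periodic. This proves (1).

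By \eqref{e:ell}, the limits in (2) are obtained by keeping the coordinates with weight in $\rho$ and replacing the others by $0$. Functions of weight in $\rho$ are invariant under $g_\tau$. All assertions of (2) follow.
\end{proof}

Taking $y=x$, we see that every nonempty closed $G$-invariant subset of $Y$ contains a periodic point.

\section{Equivariant embeddings with prescribed weights}\label{s:emb}

In Subsections \ref{ss:imm}--\ref{ss:nec} all weights satisfy $\lambda_j>4c$.

\subsection{Immersion of the cone}\label{ss:imm}

\begin{lemma}\label{l:imm}
Assume (A). Almost every $F\in\cE$ has the following properties.
\begin{enumerate}
\item For all $k$, $x\in Y_k$ and $a$, the forms $df_j$ with $\lambda_j\equiv a\bmod k$ have no common kernel on $T_a(x)$.
\item $F$ is an immersion of $Y$ and has no zero in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a stratum $Z\subset Y_k$ and a class $a$ with $r_a>0$. Let $W$ be the bundle $T_a|_Z$ without its zero section. It has complex dimension $d+1+r_a$. For $\lambda_j\equiv a$ put $e_j(f,v)=df(v)$. By Lemma \ref{l:jets}(1), Lemma \ref{l:gen}(1) and (A), for almost every $F$ the set $e_F^{-1}(0)$ has real dimension at most $2$. It is invariant under multiplication by $\C^*$ in the fibers, and under the flow, which moves the base point. If it were nonempty, its dimension would be at least $3$. This proves (1).

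By (1) and (P3), $dF$ is injective at all periodic points. The set where $dF$ is not injective is closed and $G$-invariant, hence empty by Lemma \ref{l:deg}. Finally, $dF(E)=(\lambda_jf_j)_j$ and $E$ has no zero, so $F$ has no zero.
\end{proof}

\subsection{Injectivity on the periodic set}

\begin{lemma}\label{l:orbit}
Assume (B). Almost every $F\in\cE$ is injective on $Gx$ for every periodic point $x$.
\end{lemma}

\begin{proof}
Fix a stratum $Z\subset Y_k$ and a prime $p$. By Lemma \ref{l:int}(1), we can apply Lemma \ref{l:gen}(1) on $Z$ to $e_j(f,x)=f(x)$, for the indices with $\lambda_j\in k\Z\setminus pk\Z$. There are at least $d+1=\dim_\C Z$ such indices. For almost every $F$, the common zero set is thus discrete and flow-invariant, hence empty.

There are countably many pairs $(Z,p)$. So for almost every $F$ and all $x\in Y_k$, the $\lambda_j$ with $f_j(x)\neq0$ generate $k\Z$. If $F(gx)=F(x)$, then $g(\lambda_j)=1$ for these $j$. Hence $g(k)=1$ and $gx=x$.
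\end{proof}

\begin{lemma}\label{l:pairs}
Assume (A). For almost every $F\in\cE$ we have $F(x)\neq F(y)$ for all periodic $x,y\in X$ with $y\notin Gx$. If moreover $N_0(k)\geq2d+2$ for every $k$ and every stratum of $Y_k$, the same holds with $Y$ in place of $X$.
\end{lemma}

\begin{proof}
Let $Z\subset Y_k$ and $Z'\subset Y_{k'}$ be strata of dimensions $d+1$ and $d'+1$. Let $W\subset Z\times Z'$ be the open set of pairs on different $G$-orbits. Put $J=\{j:\lambda_j\in k\Z\cup k'\Z\}$ and $e_j(f,(x,y))=f(x)-f(y)$. These functionals are nonzero on $W$ by Lemma \ref{l:jets}(2). Condition (A) with $a=0$ gives
\[|J|\geq\max\{2d+1,2d'+1\}\geq d+d'+1.\]
The manifold $W\cap(X\times X)$ has real dimension $2(d+d'+1)$. For almost every $F$, the zero set of $e_F$ in it is discrete and flow-invariant, hence empty. Under the additional assumption we have $|J|\geq d+d'+2=\dim_\C W$, and the same argument applies to $W$.
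\end{proof}

\subsection{Analysis on the complement of the periodic set}

For a circle action every point is periodic, and this subsection is not needed.

\begin{proposition}\label{p:nonper}
There is a constant $c_1\geq4c$ with the following property. If the weights are admissible and bigger than $c_1$, then for almost every $F\in\cE$, any two distinct points $x,y\in Y$ with $F(x)=F(y)$ are both periodic.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $c_1$.} For each direction $\rho$ put
\[J_\rho=\Big\{j:\ \lambda_j\in\bigcup_{i=1}^K(w_i+\rho)\Big\},\qquad F_\rho=(f_j)_{j\in J_\rho}.\]
Cosets of two distinct directions have at most one common element, and only finitely many cosets occur here. So for $c_1$ large the sets $J_\rho$ are pairwise disjoint. Let $C$ be the maximum of all the numbers $|\ell_{I,\rho}(w_i)|$. We also require $c_1\geq2c+C\max_iw_i$.

\emph{Step 2: choice of $F$.} For $x,y\in Y$ put
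\begin{align*}
S(x)&=\{j:\ f(x)\neq0\text{ for some }f\in R_{\lambda_j}\},\\
J(x,y)&=\{j:\ f(x)\neq f(y)\text{ for some }f\in R_{\lambda_j}\}.
\end{align*}
These sets do not depend on $F$. The sets $\Sigma(x)=\{x'\in Y:S(x')=S(x)\}$ are locally closed $G$-invariant subvarieties of $Y$. The same holds for the level sets of $J(\cdot,\cdot)$ in $Y\times Y$, with the diagonal action. The group $G$ is connected. By removing singular loci repeatedly and taking components, we therefore partition $Y\times Y$ into finitely many smooth connected $G$-invariant subvarieties $W$ on which $S(x)$, $S(y)$ and $J(x,y)$ are constant.

On each $W$ we apply Lemma \ref{l:gen}(1) to $f(x)-f(y)$, with index set $J(x,y)$. For almost every $F$, the set $\{F(x)=F(y)\}\cap W$ is empty or a submanifold of real codimension $2|J(x,y)|$. It is flow-invariant. Hence, whenever $(x,y)\in W$ and $F(x)=F(y)$,
\begin{equation}\label{e:count}
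|J(x,y)|<\dim_\C W\leq\dim_x\Sigma(x)+\dim_y\Sigma(y),
\end{equation}
where $\dim_x$ is the local complex dimension. Fix $F$ satisfying \eqref{e:count} and the conclusions of Lemmas \ref{l:imm} and \ref{l:orbit}.

\emph{Step 3: one degeneration.} Suppose that $x\neq y$ and $F(x)=F(y)$. Let $I$ be the union of the supports, and let $\rho$ be extremal for $I$. We claim that
\begin{equation}\label{e:claim}
\dim_x\Sigma(x)\leq|J(x,y)\cap J_\rho|.
\end{equation}

Put $\ell=\ell_{I,\rho}$, and let $g_\tau,x_0,y_0$ be as in Lemma \ref{l:deg}. The map $F$ extends polynomially to $\hat Y$ and vanishes only at $0$. Since $F(x_0)=F(y_0)$, both limits lie in $Y$, and so both are periodic. The points $g_\tau x$ and $g_\tau y$ are distinct and have the same image. As $F$ is injective near $x_0$, it follows that $x_0\neq y_0$. Lemma \ref{l:orbit} then gives $y_0\notin Gx_0$. Let $k\in\rho$ be the frequency of $x_0$.

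If $T_a(x_0)\neq0$ and $\lambda_j\equiv a\bmod k$, then $j\in J_\rho$ by (P3). So Lemma \ref{l:imm}(1) shows that $F_\rho$ is an immersion at $x_0$. It is then an immersion at $g_\tau x$ for small $\tau$, and hence at $x$. On $\Sigma(x)$ all $f_j$ with $j\notin S(x)$ vanish. Therefore
\[\dim_x\Sigma(x)\leq|S(x)\cap J_\rho|.\]
To prove \eqref{e:claim}, it remains to show that $S(x)\cap J_\rho\subset J(x,y)$.

Let $j\in S(x)\cap J_\rho$. Some monomial in the $z_i$ of weight $\lambda_j$ is nonzero at $x$, and it involves only indices in $I$. Write it as $\psi\psi'$, where $\psi'$ collects the variables with weight in $\rho$. Since $j\in J_\rho$, we have $\ell(\lambda_j)\leq C$. By \eqref{e:ell}, $\psi$ is a product of at most $C$ variables. The weight $\beta\in\rho$ of $\psi'$ thus satisfies
\[\beta\geq\lambda_j-C\max_iw_i>2c.\]
Moreover $\psi'(x_0)=\psi'(x)\neq0$, so $\beta\in k\Z$. By Lemma \ref{l:jets}(2) there is $f\in R_\beta$ with $f(x_0)=1$ and $f(y_0)=0$. By Lemma \ref{l:deg}(2), $f(x)=1$ and $f(y)=0$. So $\psi f\in R_{\lambda_j}$ is nonzero at $x$ and zero at $y$, that is, $j\in J(x,y)$. This proves \eqref{e:claim}.

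\emph{Step 4: two degenerations.} Suppose that $x$ or $y$ is not periodic. Then $I$ has two distinct extremal directions $\rho$ and $\rho'$. Apply \eqref{e:claim} to $x$ with $\rho$ and, by symmetry, to $y$ with $\rho'$. Since $J_\rho\cap J_{\rho'}=\emptyset$, we get
\[\dim_x\Sigma(x)+\dim_y\Sigma(y)\leq|J(x,y)|.\]
This contradicts \eqref{e:count}.
\end{proof}

\subsection{Necessity of the conditions}\label{ss:nec}

\begin{proposition}\label{p:nec}
If some $F\in\cE$ embeds $X$, then the weights are admissible.
\end{proposition}

\begin{proof}
Since $X$ is compact, the set $\mathcal U$ of $F\in\cE$ that embed $X$ is open. By assumption it is nonempty. Every $F\in\mathcal U$ is an immersion of $Y$. Indeed, at a point of $X$ a nonzero kernel of $dF$ would contain a complex line, and this line would meet the real hyperplane tangent to $X$ nontrivially. The other points of $Y$ are translates of points of $X$. We show that, if (A) or (B) fails at a point $x$ of a stratum $Z\subset Y_k$, then the complement of $\mathcal U$ is dense. This is a contradiction.

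\emph{Case I: (A) fails.} Let $r=r_a(x)>0$ and $J=\{j:\lambda_j\equiv a\bmod k\}$, and suppose that $|J|\leq r-1+d$. If $J=\emptyset$, then every $dF$ vanishes on $T_a(x)$ and we are done. Otherwise $(a,d)\neq(0,0)$, so there is $v\in T_a(x)\setminus\C E$. Choose $u$ among $u_1,\ldots,u_{n-1}$ with $du(v)\neq0$. Its weight is congruent to $a$.

Let $W$ be $T_a|_Z$ without its zero section. For $f\in R_{\lambda_j}$ we regard $df$ as a regular function on $W$. We exhibit $r-1+d$ independent covectors in $T_v^*W$. Each of them is, for every $j\in J$, the differential of such a function $df$ vanishing at $v$, up to a correction that does not affect independence.

First, let $\theta_1,\ldots,\theta_{r-1}$ be a basis of the annihilator of $v$ in $T_a(x)^*$. By Lemma \ref{l:jets}(1) there is $f\in R_{\lambda_j}$ with $df_x|_{T_a(x)}=\theta_i$. The function $df$ vanishes at $v$, and its differential along the fiber is $\theta_i$. Its differential in the base directions is the correction just mentioned.

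Second, for $1\leq i\leq d$ take $f=hu\,u_i\in R_{\lambda_j}$, with $h$ from Lemma \ref{l:int}(1). The function $df$ vanishes on the whole fiber over $x$. Its differential at $v$ is the pull-back of the covector
\begin{equation}\label{e:cov}
du(v)\,du_i+du_i(v)\,du\ \in T_x^*Z.
\end{equation}
These $d$ covectors are independent. This is clear if $a\neq0$, since then $du_i(v)=0$. If $a=0$, a linear relation has the form $du(v)\theta+\theta(v)du=0$, where $\theta$ is a combination of $du_1,\ldots,du_d$. Evaluating at $v\in T_xZ$ gives $\theta(v)=0$, and hence $\theta=0$.

Now assign to the indices $j\in J$ distinct ones of these $r-1+d$ constructions. The differentials of the first kind are independent along the fiber. Those of the second kind are independent and vanish along the fiber. So we obtain $F_0$ such that $(df_j)_{j\in J}:W\to\C^J$ vanishes at $v$ and is a submersion there. By Lemma \ref{l:gen}(2) and (P3), a dense set of $F$ fail to be immersions of $Y$.

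\emph{Case II: (B) fails.} Suppose that $J=\{j:\lambda_j\in k\Z\setminus pk\Z\}$ has at most $d$ elements. For $j\in J$ choose $f_j\in R_{\lambda_j}$ of the form $hu_i$, with distinct indices $i\leq d$. Then $(f_j)_{j\in J}:Z\to\C^J$ vanishes at $x$ and is a submersion there. By Lemma \ref{l:gen}(2), for a dense set of $F$ the $f_j$, $j\in J$, have a common zero $x'\in Z$. After a translation in $s$ we may assume that $x'\in X_k$. All $\lambda_j$ with $f_j(x')\neq0$ lie in $pk\Z$. So $F$ takes the same value at the distinct points $x'$ and $\eta_{2\pi/(pk)}x'$ of $X$.
\end{proof}

\begin{proposition}\label{p:neccone}
If some $F\in\cE$ embeds $Y$, then $N_0(k)\geq2d+2$ for every stratum $Z\subset Y_k$.
\end{proposition}

\begin{proof}
The weights are admissible by Proposition \ref{p:nec}. By (B), those in $k\Z$ generate $k\Z$. They exceed $k$, so $N_0(k)\geq2$. This settles the case $d=0$. By (A), it remains to exclude $N_0(k)=2d+1$ with $d\geq1$.

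We first check that all maps near an embedding $F$ of $Y$ are injective on $Y$. Otherwise there are $F_\nu\to F$ and $x_\nu\neq y_\nu$ with $F_\nu(x_\nu)=F_\nu(y_\nu)$. After a translation we have $x_\nu\in X$. For large $\nu$, $|F_\nu|$ lies between two fixed positive constants on $X$. Since the weights are positive, the $y_\nu$ stay in a compact subset of $Y$. Along a subsequence, $x_\nu$ and $y_\nu$ converge, and the limits agree because $F$ is injective. But $F$ is an immersion, so for large $\nu$ the $F_\nu$ are injective on a fixed neighborhood of the limit. This is a contradiction.

Suppose now that $N_0(k)=2d+1$ and $d\geq1$. Choose $x,y\in Z$ on different $G$-orbits, and let $\varphi$ be as in Lemma \ref{l:int}(3). For $d$ of the weights in $k\Z$, take functions $h\varphi^2u_i$, $1\leq i\leq d$. This is possible because $\lambda_j>4c$. They vanish at $x$, their differentials on $T_xZ$ are independent and annihilate $E$, and they vanish to second order at $y$. For $d$ further weights do the same with $x$ and $y$ exchanged. For the last weight, Lemma \ref{l:jets}(2) provides $f$ with $f(x)=f(y)=1$, and then $df_x(E)\neq0$.

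With these choices, the $2d+1$ functions $f_j(x')-f_j(y')$ on $Z\times Z$ vanish at $(x,y)$ and have independent differentials there. Apply Lemma \ref{l:gen}(2) to the complement of the diagonal in $Z\times Z$. The components with $\lambda_j\notin k\Z$ vanish on $Z$. So a dense set of maps in $\cE$ are not injective on $Y$, which contradicts the previous paragraph's conclusion for maps near $F$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{t:main}, \ref{t:cone} and \ref{t:eff}]
Put $\lambda_*=4c$ for a circle action, and $\lambda_*=c_1$ otherwise. Let the weights be admissible and bigger than $\lambda_*$. Almost every $F$ is an immersion of $Y$ without zeros, by Lemma \ref{l:imm}. Two distinct points with the same image are periodic, trivially for a circle action and by Proposition \ref{p:nonper} otherwise. By Lemma \ref{l:orbit} they lie on different $G$-orbits. By Lemma \ref{l:pairs} they do not both lie in $X$. So $F|_X$ is an injective CR immersion of a compact manifold, that is, a CR embedding. This proves (2)$\Rightarrow$(3) in Theorem \ref{t:main}. The implication (3)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(2) is Proposition \ref{p:nec}.

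Under the additional inequality of Theorem \ref{t:cone}, the second part of Lemma \ref{l:pairs} shows that almost every $F$ is injective on $Y$. The map $F:Y\to\C^N\setminus\{0\}$ is proper because the weights are positive, so it is an embedding. The converse follows from Propositions \ref{p:nec} and \ref{p:neccone}. Theorem \ref{t:eff} follows from Proposition \ref{p:eff}, since $4c\leq 8n\kappa+4n^3P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dim}]
For (1) and (2) we prove a common generalization. Suppose that each $X_k$ is connected and that distinct frequencies are incommensurable. Let $d_k$ be the value of $d$ on $X_k$, and let $\nu_k$ be the number of classes $a$ with $r_a>0$ on $X_k$. Then
\begin{equation}\label{e:formula}
N_{\min}(X)=\sum_k\big(n+\max\{\nu_kd_k,1\}\big),
\end{equation}
where $k$ runs over the frequencies.

Indeed, a large number lies in at most one of the finitely many progressions $a+k\Z$ occurring in (A). For each $k$, condition (A) requires $\sum_{r_a>0}(r_a+d_k)=n+\nu_kd_k$ weights. If $d_k=0$, one more is required, because (B) forces $N_0(k)\geq2$ for large weights. Conversely, choose exactly the required number of large weights in each progression, and let those in $k\Z$ be $k$ times distinct primes. Their number is $\max\{2d_k+1,2\}\geq d_k+2$, so (B) holds. This proves \eqref{e:formula}. In (1) there is one frequency, with $\nu_1=1$ and $d_1=n-1$. In (2) there are $b$ frequencies, all with $d_k=0$.

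For (3), let $k_1,\ldots,k_s$ be the orders. The return map of the $i$-th exceptional orbit acts on $T^{1,0}X$ by $e^{2\pi\sqrt{-1}\,a_i/k_i}$, where $a_i$ is prime to $k_i$ because the action is effective. Only integer weights count in (A) and (B). An integer tuple is admissible exactly when:
\begin{itemize}
\item $N\geq3$, and every prime fails to divide at least two of the weights;
\item for each $i$, some weight is congruent to $a_i$ modulo $k_i$;
\item for each $i$, the weights indexed by $S_i=\{j:k_i\mid\lambda_j\}$ have greatest common divisor $k_i$.
\end{itemize}
For large admissible weights, the third condition gives $|S_i|\geq2$ and $S_i\not\subset S_{i'}$ for $i\neq i'$. The first, applied to a prime dividing $k_1$, gives $N-|S_1|\geq2$. Hence $N\geq4$, and $s\leq\binom N{\lfloor N/2\rfloor}$ by Sperner's theorem on antichains.

Conversely, given such an $N$, choose distinct subsets $S_1,\ldots,S_s$ of $\{1,\ldots,N\}$ of size $\lfloor N/2\rfloor$. By the Chinese remainder theorem and Dirichlet's theorem, there are distinct and arbitrarily large primes $q_j$ such that
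\[\lambda_j=q_j\prod_{i:\,j\in S_i}k_i\qquad\text{satisfies}\qquad\lambda_j\equiv a_i\bmod k_i\ \text{ whenever }j\notin S_i.\]
Each $S_i$ and its complement have at least two elements, so the second condition holds. A prime dividing $k_i$ divides no $\lambda_j$ with $j\notin S_i$, and a prime dividing no $k_i$ divides at most one weight. This gives the first condition. The third holds because the $q_j$ are distinct and $S_i\not\subset S_{i'}$ for $i\neq i'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:window}]
For every $k\leq l$, the integers $m,\ldots,m+2l-1$ include all residues modulo $k$ and two consecutive multiples of $k$. Repeat each of them $2n-1$ times. Since $r_a\leq n$ and $d\leq n-1$, the resulting tuple is admissible, and Theorem \ref{t:eff} applies. If $q\leq2l-2$ and $m\equiv1\bmod l$, then $[m,m+q]$ contains at most one multiple of $l$. So for large such $m$, condition (B) fails at $k=l$.
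\end{proof}

\begin{remark}\label{r:sharp}
No criterion in terms of the flow alone can cover all weights. Let $M$ be a curve of genus three, let $L=K_M$ with the hyperbolic metric, and take the weights $(1,1,1)$. If $M$ is not hyperelliptic, the canonical embedding gives an equivariant embedding of $X$. If $M$ is hyperelliptic, the canonical map is ramified, so no map with these weights is an immersion. The two circle actions are smoothly conjugate.

Next, let $L$ be a general line bundle of degree one on a curve of genus $g\geq5$. Then $P=1$, $\kappa=2g-2$, and $R_m=0$ for $1\leq m\leq g-1$. Among $g-4,\ldots,g-1$ there are three pairwise coprime integers, and they form an admissible tuple. So any valid threshold satisfies $\lambda_*\geq g-4=\kappa/2-3$.
\end{remark}

\begin{remark}
In Theorems \ref{t:main} and \ref{t:cone}, strong pseudoconvexity entered only through Theorem \ref{t:alg}. Let $X$ be any compact connected CR manifold of dimension $2n-1\geq3$ with a transversal CR $\R$-action, and suppose that it has at least one equivariant CR embedding with positive weights. The extension of that embedding is an immersion of $Y$. The preimage of the unit sphere is then an invariant strongly pseudoconvex hypersurface with the same cone $Y$. So Theorem \ref{t:alg} holds for $Y$, and Theorems \ref{t:main} and \ref{t:cone} hold for $X$ with no assumption on its Levi form.
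\end{remark}

\end{document}
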